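\documentclass[a4paper,reqno,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Cor}[equation]{Corollary}
\newtheoremstyle{par}{1em}{0pt}{}{}{\bfseries}{. ---}{ }{\thmnumber{#2}}
\theoremstyle{par}
\newtheorem{Par}[equation]{}
\setlist[enumerate]{label=\normalfont(\alph*),itemsep=0pt}

\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Fin}{\mathbf{Fin}}
\newcommand{\et}{{\operatorname{\acute et}}}
\newcommand{\tame}{{\operatorname{tame}}}
\newcommand{\cons}{_{S\operatorname{-cons}}}
\newcommand{\cts}{^{\operatorname{cts}}}
\newcommand{\Fp}{\mathbf F_p}
\newcommand{\sF}{\mathscr F}
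\newcommand{\sG}{\mathscr G}
\newcommand{\sC}{\mathscr C}
\newcommand{\sS}{\mathscr S}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator*{\colim}{colim}

\title{\textbf{Stratified tame homotopy types of toric varieties}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
We compute the $\infty$-category of constructible sheaves of spaces on the tame site of any variety on which a torus acts with finitely many orbits. It is the $\infty$-category of continuous representations of an explicit profinite $1$-category. For split normal toric varieties, this confirms an expectation of van Dobben de Bruyn, who treated sheaves of sets. The ground field is arbitrary, the stalks may have torsion of any order, and no splitness, normality, or resolution of singularities is assumed.
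\end{abstract}

\section*{Introduction}
Let $T$ be a torus over a field $k$ of characteristic $p \geq 0$, acting on a variety $X$ with finitely many geometric orbits. Toric varieties are the basic example, but $X$ may be reducible or non-normal, $T$ may be non-split, and $X$ need have neither a rational point nor a cover by invariant affine opens. The Galois conjugacy classes of orbits form a finite poset $S$, over which $X$ is stratified.

For split normal toric varieties, van Dobben de Bruyn \cite[Thm.\ 1]{Toric} computed the tame fundamental category $\Pi_1^t(X,S)$. It classifies the \'etale sheaves of finite sets that are locally constant and tame on each stratum. He expects that it agrees with the whole stratified tame homotopy type $\Pi_\infty^t(X,S)$, while noting that the latter had not been defined \cite[3.8]{Toric}. We take $\Pi_\infty^t(X,S)$ to be the stratified shape, in the sense of Barwick, Glasman, and Haine \cite{BGH}, of the tame site $X_\tame$ of H\"ubner and Schmidt \cite{HS}. We prove the expectation for every $X$ as above, and we compute both sides.

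For $y \in X(\bar k)$, the normalisation of the closure of the orbit of $y$ is a toric variety. Write $\Delta(y)$ for its fan. For $\sigma \in \Delta(y)$, put $y_\sigma = \lim_{z \to 0} \lambda(z)y \in X(\bar k)$, where $\lambda$ is a cocharacter in the relative interior of $\sigma$. Let $\sS_\pi \subseteq \sS$ be the $\infty$-category of $\pi$-finite spaces.

\begin{thm}\label{main}
Let a torus act on a variety $X$ over $k$ with finitely many geometric orbits, and choose a point $x_s \in X_s(\bar k)$ in each stratum. Then $\Pi_\infty^t(X,S) \simeq \Pi_1^t(X,S)$. That is, there is a canonical equivalence of $\infty$-categories
\[
\Sh\cons(X_\tame,\sS) \simeq \Fun\cts\big(\Pi_1^t(X,S),\sS_\pi\big).
\]
The category $\Pi_1^t(X,S)$ has object set $S$ and profinite sets of morphisms
\[
\Hom(s,t) = \coprod_{\substack{\sigma \in \Delta(x_t)\\ (x_t)_\sigma \in X_s}} \pi_1^t\big(X_s;\,x_s,(x_t)_\sigma\big),
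\]
where $\pi_1^t(X_s;x,y)$ is the set of tame paths from $x$ to $y$. Composition is given by \eqref{composition}.
\end{thm}

The $0$-truncated objects on the left form the category $\Sh\cons^t(X_\et)$ of \cite{Toric}. For a split toric variety, normal or not, the coproduct has one term when $s \leq t$, and the formula of \cite{Toric} is recovered. In general that formula needs the above correction; see \ref{examples}. Among smooth connected affine groups over $\bar k$, only tori satisfy $\Pi^t_\infty \simeq \Pi^t_1$ for all actions with finitely many orbits; see \ref{sharp}.

One consequence does not mention the tame site. For a finite coefficient ring of order prime to $p$, the bounded \'etale complexes with tame $S$-constructible cohomology form the derived category of finite continuous representations of $\Pi_1^t(X,S)$ (Corollary \ref{derived}).

For normal complex toric varieties in the classical topology, the corresponding results are due to Braden and Lunts \cite{BL} and van Dobben de Bruyn \cite[Thm.\ 2.5, Rmk.\ 2.6]{Toric}; see also \cite[Prop.\ 6.11]{LS}. The general exodromy theorems \cite{BGH,Galois,Condensed} construct a classifying category without computing it, and the tame variant in \cite{Galois} concerns sheaves of sets.

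We follow \cite{Toric} in pro-representing a fibre functor by the universal cover of a neighbourhood of an orbit. Our neighbourhoods are \'etale, and are supplied by a theorem of Alper, Hall, and Rydh \cite{AHR}. The main step is to show that a constructible sheaf of spaces has the same sections on such a neighbourhood as on the orbit (Proposition \ref{contraction}). We reduce this to constant sheaves by mapping into finite pushforwards, as in the proofs of proper base change \cite[Exp.\ XII]{SGA4} and its affine analogue \cite{Gabber}. For constant $p$-torsion sheaves, we then need homotopy invariance. This is proved in \cite{HS,Schmidt} for regular schemes, assuming resolution of singularities. We give a direct argument for the case that we use.

Section 1 describes the geometry of the orbits, and section 2 collects generalities on tame sheaves. Section 3 deals with $\Fp$-coefficients and can be skipped if $p = 0$. The local computation is in section 4, and the theorem is proved in section 5.

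\section{Notation for torus actions}
\begin{Par}
A \emph{variety} is a reduced separated $k$-scheme of finite type. Locally closed subsets carry the reduced structure. Universal homeomorphisms change neither the \'etale site nor the tame site, so we assume throughout that $k$ is perfect. The condition `prime to $p$' is empty if $p = 0$. On a torus or a normal toric variety, $[n]$ denotes the $n$-th power map, where $n$ is always prime to $p$.
\end{Par}

\begin{Par}\label{orbits}
Fix $X$ as in Theorem \ref{main}, and put $\bar X = X_{\bar k}$. The strata $X_s \subseteq X$ are the images of the orbits of $\bar X$, ordered by $s \leq t$ if $X_s \subseteq \overline{X_t}$. The orbit $O_y \subseteq \bar X$ of $y \in X(\bar k)$ is a quotient of $T_{\bar k}$, so it is a torus with origin $y$.

Let $Y \to \bar X$ be a quasi-finite equivariant map of varieties. All orbits in the preimage of an orbit $O$ have dimension $\dim O$. They are therefore closed in this preimage and finite in number. For suitable origins, each maps to $O$ by an isogeny of tori. Such an isogeny is a universal homeomorphism followed by an abelian \'etale cover of degree prime to $p$.
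\end{Par}

\begin{Par}\label{simple}
Call a $\bar k$-variety $U$ with a torus action \emph{simple} if it is affine, has finitely many orbits, and has exactly one closed orbit $O$. Write $U = \Spec A$, with weight decomposition $A = \bigoplus A_m$. Since $O$ lies in every orbit closure, we have $A_0 = \bar k$, and a homogeneous function that is nonzero on $O$ is a unit. So if the weight $m$ occurs in $\bar k[O]$, then $A_m$ is a line spanned by a unit. The sum of these lines maps isomorphically to $\bar k[O]$, and defines an equivariant retraction $\pi \colon U \to O$. This sum contains all homogeneous units, so any equivariant map from $U$ to an orbit factors through $\pi$.

Given an origin on $O$, the cover $U_n = U \times_{O,[n]} O$ is again simple, for the action $t(u,o) = (t^nu,to)$.

An affine normal toric variety is simple. In that case, a cocharacter in the relative interior of its cone gives an $\mathbf A^1$-homotopy from the identity to the composite $U \to O \hookrightarrow U$ \cite[Lem.\ 1.5]{Toric}.
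\end{Par}

\begin{Par}\label{cones}
For $y \in X(\bar k)$, let $\nu_y \colon N_y \to \bar X$ be the normalisation of $\overline{O_y}$. It is the toric variety of a fan $\Delta(y)$ \cite[Cor.\ 3.1.8]{CLS}. A cone $\sigma \in \Delta(y)$ gives an affine chart $N_\sigma \subseteq N_y$ with closed orbit $O(\sigma)$. The point $y_\sigma$ is the image of $y$ under $N_\sigma \to O(\sigma) \to \bar X$. Write $N_\sigma^y$ for the fibre of $N_\sigma \to O(\sigma)$ through $y$. This is an affine normal toric variety for the subtorus spanned by $\sigma$, and its closed orbit is a point above $y_\sigma$.

The closure $V(\sigma) \subseteq N_y$ of $O(\sigma)$ is normal. Hence $\nu_y$ induces a finite surjective toric map $V(\sigma) \to N_{y_\sigma}$, and such a map is bijective on orbits. For $\tau \in \Delta(y_\sigma)$, let $\sigma * \tau \in \Delta(y)$ be the cone containing $\sigma$ whose orbit maps to $O(\tau)$. Then $y_{\sigma * \tau} = (y_\sigma)_\tau$.
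\end{Par}

\begin{Lemma}\label{slice}
Let $O \subseteq \bar X$ be an orbit. There is an equivariant \'etale map $U \to \bar X$ with $U$ simple that identifies the closed orbit of $U$ with $O$. For any such map and any $y \in X(\bar k)$, there is an equivariant isomorphism of $N_y$-schemes
\[
U \times_{\bar X} N_y \cong \coprod_{\sigma \in \Delta(y),\ y_\sigma \in O} N_\sigma.
\]
\end{Lemma}

\begin{proof}
We use the generalisation of Sumihiro's theorem in \cite{AHR}; see also \cite[Thm.\ 20.1, Cor.\ 20.2]{AHR2}. It says that a closed point of a $\bar k$-variety with a torus action has an equivariant affine \'etale neighbourhood inducing an isomorphism on the stabiliser of that point. This gives an affine $U$ containing a copy of $O$, with finitely many orbits by \ref{orbits}. The orbits whose closure misses this copy form a closed invariant set. Inverting a homogeneous function that vanishes on this set but not on $O$ makes $U$ simple.

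The scheme $U \times_{\bar X} N_y$ is finite over $U$ and \'etale over $N_y$. Its connected components are thus affine normal toric varieties. Its closed orbits are the orbits above $O \subseteq U$, and these are copies of the $O(\sigma)$ with $y_\sigma \in O$. The component containing $O(\sigma)$ maps to $N_\sigma$, by an \'etale map that is an isomorphism on closed orbits.

Write this map as $\Spec \bar k[M'] \to \Spec \bar k[M]$ for monoids $M \subseteq M'$ with the same units. The scheme-theoretic preimage of the closed orbit is reduced, and is a union of closed orbits by \ref{orbits}, so it is the closed orbit. Hence every non-unit of $M'$ is the sum of a non-unit of $M$ and an element of $M'$. Induction on a degree $M' \to \mathbf N$ that vanishes only on units gives $M' = M$.
\end{proof}

\begin{Par}\label{paths}
A finite \'etale cover of a stratum is \emph{tame} if on each geometric orbit it is split by some $[n]$. This is the usual notion \cite[3.2]{Toric}. A \emph{tame path} $x \rightsquigarrow y$ is an isomorphism between the fibre functors at $x$ and $y$ on tame covers. In particular, $\pi_1^t(X_s)$ is an extension of an open subgroup of $\Gal(\bar k/k)$ by $(\widehat{\mathbf Z}^{(p')})^{\dim X_s}$.

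The fan $\Delta(y)$ only depends on $O_y$. By Galois descent, the pairs $(y,\tau)$ with $y \in X_t(\bar k)$ and $\tau \in \Delta(y)$ are the geometric points of a finite \'etale cover $\Delta_t \to X_t$ that splits over $\bar k$. The rule $(y,\tau) \mapsto y_\tau$ is a morphism $\Delta_t \to X$ sending each component into a stratum. A tame path $\gamma \colon y \rightsquigarrow y'$ in $X_t$ and a cone $\tau \in \Delta(y)$ therefore determine a cone $\gamma\tau \in \Delta(y')$ and a tame path $\gamma_\tau \colon y_\tau \rightsquigarrow y'_{\gamma\tau}$.

In Theorem \ref{main}, a morphism $x \to y$ is a pair $(\tau,\delta)$ with $\tau \in \Delta(y)$ and $\delta \colon x \rightsquigarrow y_\tau$. Its composite with $(\sigma,\gamma) \colon y \to z$ will be
\begin{equation}\label{composition}
(\sigma,\gamma) \circ (\tau,\delta) = (\sigma * \gamma\tau,\ \gamma_\tau \circ \delta).
\end{equation}
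\end{Par}

\section{Sheaves on the tame site}
\begin{Par}
All valuations are trivial on $k$, and may have any rank. If $L/F$ is a Galois extension and $w$ is a valuation of $L$, its \emph{wild inertia group} is
\[
R_w = \big\{g \in \Gal(L/F) \ \big|\ w(g(a)/a - 1) > 0 \text{ for all } a \in L^\times\big\}.
\]
It is the unique pro-$p$ Sylow subgroup of the inertia group (trivial if $p = 0$). It surjects onto the wild inertia group of any Galois subextension.

Let $Y$ be a quasi-compact separated $k$-scheme. The \emph{tame site} $Y_\tame$, written $(Y/k)_t$ in \cite{HS}, may be defined on the separated \'etale $Y$-schemes of finite presentation. A family $\{U_i \to U\}$ is a \emph{tame covering} if for each $u \in U$ and each valuation $w$ of $\kappa(u)^{\operatorname{sep}}$, the group $R_w$ fixes a point in the geometric fibre of some $U_i$ over $u$. For $p = 0$ this is the \'etale topology.

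We write $\Sh(Y_\tame,\sS)$ for the $\infty$-topos of hypersheaves. Hypercompletion has no effect on truncated sheaves, which are the ones we study. For a map $Y' \to Y$, we write $\Gamma(Y',\sF)$ for the space of sections of the pullback of $\sF$, and $H_t^i$ denotes tame cohomology.
\end{Par}

\begin{Par}\label{facts}
We use three basic properties of this site \cite[\S2, \S4, Prop.\ 8.1]{HS}.
\begin{enumerate}
\item\label{points} Call a henselian local $k$-algebra \emph{tamely henselian} if the absolute Galois group of its residue field equals some $R_w$. Every tame covering of such a ring has a section. Each pair $(y,w)$ with $y \in Y$ has a tame henselisation, and these give a conservative family of points.
\item\label{continuity} Every tame covering has a finite subcovering. For a cofiltered system $(Y_i)$ with affine transition maps, the tame site of $\lim Y_i$ is the colimit of those of the $Y_i$. For truncated presheaves, descent along a finite covering is a finite limit condition. Hence $\Gamma(\lim Y_i,\sF) = \colim \Gamma(Y_i,\sF)$ for truncated $\sF$.
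\item\label{invertible} An abelian \'etale sheaf killed by an integer prime to $p$ has the same tame and \'etale cohomology.
\end{enumerate}
\end{Par}

\begin{Lemma}\label{finite}
Let $f \colon Y' \to Y$ be a finite map of varieties. Then $f_*$ is exact on abelian tame sheaves. On truncated tame sheaves, it commutes with restriction to locally closed subvarieties.
\end{Lemma}

\begin{proof}
Let $A$ be tamely henselian, let $I \subsetneq A$ be an ideal, and let $\sG$ be a truncated sheaf on $\Spec A$. Since tame coverings of $A/I$ split, $\Gamma(A/I,\sG)$ is the colimit of $\sG(W)$ over \'etale $A$-schemes $W$ with an $A/I$-point. Such a point lifts uniquely to $A$, so $\Gamma(A/I,\sG) = \Gamma(A,\sG)$.

If $A$ is a tame henselisation of $Y$, then $Y' \times_Y \Spec A$ is the spectrum of a finite product of tamely henselian rings $B_j$. The corresponding stalk of $f_*\sF$ is $\prod_j \Gamma(B_j,\sF)$. This is exact in $\sF$, and it does not change on replacing each $B_j$ by $B_j/IB_j$.
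\end{proof}

\begin{Par}\label{definition}
Call a tame sheaf \emph{lisse} if it is locally constant with $\pi$-finite stalks. The lisse sheaves of sets are the finite \'etale covers on whose geometric fibres all $R_w$ act trivially, and we call such covers \emph{tame}. On a stratum this agrees with \ref{paths}: the covers $[n]$ have this property, and the property implies tameness along every boundary divisor.

A sheaf on $X_\tame$ is \emph{constructible} if it is lisse on each $X_s$. Constructible sheaves form a full subcategory $\Sh\cons(X_\tame,\sS)$, stable under finite limits, finite coproducts, and truncations.

Apply Lemma \ref{finite} to a closed immersion $Z \hookrightarrow Y$. It shows that truncated sheaves on $Z_\tame$ are the same as truncated sheaves on $Y_\tame$ that are final on $Y \setminus Z$. Thus the bounded coherent $\infty$-topos of sheaves on $X_\tame$ is stratified over $S$, and its constructible objects in the sense of \cite{BGH} are the ones just defined. We define $\Pi_\infty^t(X,S)$ to be its profinite stratified shape. By \cite[Thm.\ B, Thm.\ 9.3.1]{BGH}, this profinite $S$-stratified space is characterised by
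\[
\Sh\cons(X_\tame,\sS) \simeq \Fun\cts\big(\Pi_\infty^t(X,S),\sS_\pi\big).
\]
Here $\Fun\cts(\Pi,\sS_\pi)$ means $\colim_i \Fun(\Pi_i,\sS_\pi)$ for a pro-object $\Pi = (\Pi_i)$.
\end{Par}

\begin{Lemma}\label{sets}
Viewing \'etale sheaves as tame sheaves identifies $\Sh\cons^t(X_\et)$ with the category of constructible sheaves of sets on $X_\tame$.
\end{Lemma}

\begin{proof}
The inclusion $\alpha_*$ of \'etale sheaves of sets into tame sheaves of sets is fully faithful. Its left adjoint $\alpha^*$ commutes with restriction to strata. So does $\alpha_*$, as one checks on tame henselisations: an \'etale sheaf has the same sections on a henselian local ring as on any nonzero quotient. On a stratum, both functors take the sheaf represented by a tame cover to the sheaf represented by the same cover. Hence both preserve the two categories in question, and $\sF \to \alpha_*\alpha^*\sF$ is an isomorphism for constructible $\sF$.
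\end{proof}

For a map $g \colon Y' \to Y$, call a tame sheaf $\sF$ on $Y$ \emph{$g$-invariant} if $\Gamma(Y,\sF) \to \Gamma(Y',\sF)$ is an equivalence.

\begin{Lemma}\label{devissage}
Let $g \colon Y' \to Y$ be a map, and let $\sF$ be a tame sheaf on $Y$.
\begin{enumerate}
\item\label{fibres} Let $\sF \to \sG$ be a map. If $\sG$ and the fibres over all global sections of $\sG$ are $g$-invariant, then so is $\sF$.
\item\label{Postnikov} Fix a finite stratification of $Y$, and suppose that $g$ induces isomorphisms on the cohomology of all constructible abelian sheaves. If $\sF$ is constructible and $\tau_{\leq 1}\sF$ is $g$-invariant, then so is $\sF$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For \ref{fibres}, compare fibres over $\Gamma(Y,\sG) \simeq \Gamma(Y',\sG)$.

For \ref{Postnikov}, apply \ref{fibres} to the maps $\tau_{\leq n}\sF \to \tau_{\leq n-1}\sF$ with $n \geq 2$. A fibre is an $n$-gerbe banded by a constructible abelian sheaf $A$. It has a global section if and only if its class in $H_t^{n+1}(Y,A)$ vanishes, in which case it is $K(A,n)$ \cite[\S7.2.2]{HTT}. So either it has no sections on $Y$ and none on $Y'$, or the map on sections induces the isomorphisms $H_t^{n-i}(Y,A) \to H_t^{n-i}(Y',A)$ on homotopy groups.
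\end{proof}

\section{Constant $p$-torsion coefficients}
In this section $p > 0$. The only statement needed later is the following.

\begin{Prop}\label{homotopy}
Let $Y$ be a variety, and let $C$ be $\mathbf A^1$ or $\mathbf G_m$. Then $H_t^*(Y,\Fp) \to H_t^*(C \times Y,\Fp)$ is an isomorphism.
\end{Prop}

We compute both sides on the system of all compactifications. The idea of doing so comes from H\"ubner's use of Riemann--Zariski spaces \cite{Hubner}; see also \cite[\S7]{MRS}. As those papers work with other tame sites, we prove the comparison for ours.

\begin{Par}\label{Kan}
For a reduced $k$-scheme $Y$, put
\[
\sC(Y) = \colim_{Y \to P} R\Gamma(P_\et,\Fp),
\]
a filtered colimit over all $k$-morphisms to proper varieties. This is a presheaf of complexes in degrees $\geq 0$, and it agrees with \'etale cohomology on proper varieties.

Suppose that $Y$ maps compatibly and with dense image to a cofiltered system of varieties $Y_i$, and that every map from $Y$ to a proper variety factors through some $Y_i$. Then $\Hom(Y,P) = \colim \Hom(Y_i,P)$ for all proper $P$, so $\sC(Y) = \colim \sC(Y_i)$.

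We use Nagata compactification and two results of Raynaud and Gruson \cite[I, 5.2.2 and 5.7.12]{RG}. A proper map that is flat over a dense open $V$ has flat strict transform after some blowup with centre outside $V$. If it is an isomorphism over $V$, then it is dominated by such a blowup.
\end{Par}

A \emph{blowup square} consists of a proper map of varieties $f \colon Y' \to Y$, a closed subvariety $Z \subseteq Y$ outside which $f$ is an isomorphism, and $Z' = f^{-1}(Z)$. We call $f$ a \emph{modification} if $Z$ and $Z'$ can be taken nowhere dense.

\begin{Lemma}\label{blowup}
The presheaf $\sC$ takes blowup squares to cartesian squares.
\end{Lemma}

\begin{proof}
Consider pairs $(\bar f,W)$, where $\bar f \colon \overline Y{}' \to \overline Y$ extends $f$ to compactifications in which $Y'$ and $Y$ are dense, and $W \subseteq \overline Y$ is closed with $W \cap Y = Z$. Put $W' = \bar f^{-1}(W)$. Since $f$ is proper, we have $\bar f^{-1}(Y) = Y'$. A pair $(\bar f_1,W_1)$ \emph{refines} $(\bar f,W)$ if its compactifications dominate those of $\bar f$ and $W_1$ maps into $W$. The pairs form a cofiltered system. We claim that any pair can be refined to satisfy any one of the following conditions.
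\begin{enumerate}[label=(\roman*)]
\item A given map from $Y$, $Y'$, $Z$, or $Z'$ to a proper variety extends to the closure.
\item The map $\bar f$ is an isomorphism over $\overline Y \setminus W$.
\item $Z$ is dense in $W$, and $Z'$ is dense in $W'$.
\end{enumerate}
For (i), the map extends after blowing up the closure in a centre contained in the boundary. Blow up the ambient compactification in the same centre. For (ii), dominate $\bar f$ over $\overline Y \setminus W$ by a blowup with centre outside $Y \setminus Z$, and blow up $\overline Y$ in the closure of that centre. Whenever we blow up $\overline Y$ in these steps, we replace $\overline Y{}'$ by its strict transform and $W$ by its preimage.

For (iii), first make $\overline Y \setminus Y$ the support of a Cartier divisor. Consider affine opens $\Spec A' \to \Spec A$ of $\overline Y{}'$ and $\overline Y$ on which it has an equation $h$. Let $I \subseteq A$ be the ideal of $\overline Z$. The ideal $I' = \bigcup_m (IA' : h^m)$ has zero set $\overline{Z'}$. Choose $n$ such that $h^nI' \subseteq IA'$ on all members of a finite cover by such opens. Blow up both compactifications in $(I,h^n)$. Let $W_1$ be the zero set of $I/h^n$ in the charts $\Spec A[I/h^n]$, which is closed in the blowup. Its preimage $W_1'$ is the zero set of $I/h^n$ in the charts $\Spec A'[I/h^n]$.

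Now $A[I/h^n]/(I/h^n)$ is a quotient of $A/I$. Likewise, $A'[I/h^n]/(I/h^n)$ is a quotient of $A'/I'$, since $a = (h^na)/h^n$ for $a \in I'$. So $W_1 \to \overline Z$ and $W_1' \to \overline{Z'}$ are closed immersions whose images contain $Z$ and $Z'$. This proves (iii).

Take the colimit over all pairs of the squares formed by the \'etale cohomology of $\overline Y$, $\overline Y{}'$, $W$, and $W'$. The pairs satisfying (ii) are cofinal, so the colimit is cartesian by proper base change. The pairs satisfying (iii) are also cofinal, so by (i) and \ref{Kan} the colimit is the square formed by $\sC(Y)$, $\sC(Y')$, $\sC(Z)$, and $\sC(Z')$.
\end{proof}

\begin{Lemma}\label{generic}
Let $K$ be a presheaf of complexes on the varieties over a fixed variety. Suppose that $K(\varnothing) = 0$, that $K$ takes blowup squares to cartesian squares, and that for integral $Y$ every class in $H^*K(Y)$ vanishes on some modification. Then $K = 0$.
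\end{Lemma}

\begin{proof}
The first two hypotheses imply that $K$ takes finite coproducts to products. Suppose that $K$ vanishes in dimension less than $\dim Y$. Then $K(Y) \simeq K(Y')$ for every modification $Y' \to Y$. By normalising we may assume that $Y$ is integral, and the last hypothesis gives $K(Y) = 0$.
\end{proof}

\begin{Lemma}\label{comparison}
For varieties $Y$, there is a natural equivalence $R\Gamma(Y_\tame,\Fp) \simeq \sC(Y)$.
\end{Lemma}

\begin{proof}
We show that $\sC$ is a tame sheaf, and that the map from the constant presheaf $\Fp$ to $\sC$ is an isomorphism on cohomology sheaves.

\emph{Descent.} By Lemma \ref{blowup}, $\sC$ takes finite coproducts to products. So it suffices to prove \v Cech descent for a tame covering consisting of one map $U \to Y_0$. For $Y$ over $Y_0$, put
\[
K(Y) = \cone\big(\sC(Y) \to \Tot \sC(U_Y^{\bullet+1})\big),
\]
where $U_Y^{\bullet+1}$ is the \v Cech nerve of $U \times_{Y_0} Y \to Y$. By Lemmas \ref{blowup} and \ref{generic}, it is enough to show that $\colim_{Y'} K(Y') = 0$ for integral $Y$, where $Y'$ runs over the modifications. This colimit commutes with $\Tot$, as all complexes lie in degrees $\geq 0$.

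Let $\eta = \Spec F$ be the generic point of $Y$. For a normal proper model $P$ of $F$ and a finite \'etale $F$-scheme $B$, let $P[B]$ be the normalisation of $P$ in $B$. Any map from $B$ to a proper variety $Q$ extends to $P[B]$ for large $P$. Indeed, the closure of its graph in $P[B] \times Q$ becomes finite over $P$ after flattening. Moreover, suppose that $P$ dominates a compactification of $Y$, and let $Y' \subseteq P$ be the preimage of $Y$. Then $V \times_Y Y'$ is open in $P[V_\eta]$ for every variety $V$ \'etale over $Y$. Thus \ref{Kan} gives
\[
\colim_{Y'} \sC(V \times_Y Y') = \sC(V_\eta) = \colim_P R\Gamma(P[V_\eta]_\et,\Fp).
\]
Writing $q_n \colon P[U_\eta^{n+1}] \to P$ for the projection, we are reduced to showing that
\begin{equation}\label{Cech}
0 \to \Fp \to q_{0,*}\Fp \to q_{1,*}\Fp \to \cdots
\end{equation}
is exact on $P_\et$ for all large $P$.

Choose a finite Galois extension $L/F$ splitting $U_\eta$, with group $G$, and put $E = U_\eta(L)$. Then $P[U_\eta^{n+1}] = (P[L] \times E^{n+1})/G$. So a geometric stalk of \eqref{Cech} is the augmented complex $\Fp \to \Map(E^{\bullet+1},\Fp)^I$, where $I \subseteq G$ is the stabiliser of a geometric point of $P[L]$. By averaging, this is a direct summand of the same complex for a Sylow $p$-subgroup $H \subseteq I$. The latter is exact if $E^H \neq \varnothing$.

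It remains to show that a $p$-subgroup $H \subseteq G$ with $E^H = \varnothing$ has empty fixed scheme $P[L]^H$ for large $P$. Otherwise all these schemes are nonempty. Their limit is then nonempty, being a cofiltered limit of nonempty spectral spaces under spectral maps. Take a point of the limit, and form the union of its local rings on the $P[L]$. This is the ring of a valuation $w$ of $L$, because each element of $L$ defines a morphism $P[L] \to \mathbf P^1$ for large $P$. The group $H$ preserves this ring and acts trivially on its residue field, so $H \subseteq R_w$. But $R_w$ has a fixed point on $E$, since $U_Y \to Y$ is a tame covering. This is a contradiction.

\emph{Cohomology sheaves.} A class in $H^0\sC(Y)$ is constant on each connected component of $Y$. Let $\xi \in H^i\sC(Y)$ with $i > 0$, let $y \in Y$, and let $w$ be a valuation of $\kappa(y)^{\operatorname{sep}}$. We must kill $\xi$ on an \'etale $Y$-scheme having an $R_w$-fixed point above $y$. We use a form of the equational lemma of \cite{HH,HL}.

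We may assume that $Y$ is affine, and then that $\xi$ comes from a projective compactification $P$. Let $z \in P$ be the centre of $w|_{\kappa(y)}$. Choose a finite affine open cover $(P_j)$ of $P$ all of whose members contain $z$, and put $P^\circ = \bigcap P_j$. By the Artin--Schreier sequence, $\xi$ is represented by \v Cech cochains
\[
(a,b) \in \check C^i(\mathcal O_P) \oplus \check C^{i-1}(\mathcal O_P), \qquad da = 0, \quad a^p - a = db.
\]
Pairs of the form $(dc,c^p-c)$ represent zero. For each multi-index $J$, the equation $c_J^p - c_J = b_J$ defines a finite \'etale cover of $P_J$. By Zariski's main theorem, it is the restriction of a finite $P$-scheme. The fibre product of these schemes is finite over $P$, and is \'etale and surjective over $P^\circ$. Choose a connected component $Q^\circ$ of its restriction to $P^\circ$ that meets the fibre over $z$, and let $Q$ be its closure.

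On $Q$, the class $\xi$ is represented by $(e,0)$, where $e = a - dc$ satisfies $e^p = e$. Each $Q \times_P P_J$ is connected, because $Q^\circ$ is dense in it. So the components of $e$ are constants in $\Fp$. Thus $e$ is a cocycle of positive degree on a full simplex, and is the coboundary of a cochain of such constants. Hence $\xi$ vanishes on $Q$, and therefore in $H^i\sC(Y \times_P Q^\circ)$. Finally, the pullback of $Q^\circ$ to the valuation ring of $w|_{\kappa(y)}$ is finite \'etale and nonempty, so $R_w$ acts trivially on its nonempty geometric generic fibre.
\end{proof}

\begin{proof}[Proof of Proposition \ref{homotopy}]
By Lemma \ref{comparison}, we need $K(Y) = \cone(\sC(Y) \to \sC(C \times Y))$ to vanish. The point $1 \in C$ splits this map. By Lemmas \ref{blowup} and \ref{generic}, it suffices to show for integral $Y$ that a class $\xi \in H^i\sC(C \times Y)$ comes from the base after a modification of $Y$.

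Represent $\xi$ on an integral compactification $P$ of $C \times Y$ with a map $g \colon P \to \overline Y$ to a compactification of $Y$. Replace $\overline Y$ by a normal modification that flattens $g$ and dominates the closure of $\{1\} \times Y$. Replace $Y$ by its preimage, and $P$ by the normalisation of its strict transform. Then $g$ is a proper map of normal integral varieties with a section. Its fibres have dimension at most $1$, and its generic fibre is $\mathbf P^1$. We claim that $Rg_*\Fp = \Fp$ in the \'etale topology, which will finish the proof.

Let $A$ be a strict henselisation of $\overline Y$, with fraction field $L$. Then $P_A$ is normal and integral with generic fibre $\mathbf P^1_L$, so $H^0(P_A,\Fp) = \Fp$. By normality, $H^1(P_A,\Fp)$ injects into $H^1(\mathbf P^1_L,\Fp)$, which the section identifies with $H^1(L,\Fp)$. This injection factors through $H^1(A,\Fp) = 0$, so $H^1(P_A,\Fp) = 0$. The higher groups vanish by proper base change, since a proper scheme of dimension at most $1$ over a separably closed field of characteristic $p$ has no $\Fp$-cohomology in degrees above $1$ \cite[Exp.\ X, \S5]{SGA4}.
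\end{proof}

\section{Sheaves near a closed orbit}
In this section $k = \bar k$. We first treat constant sheaves on affine toric varieties and on tori.

\begin{Lemma}\label{constant}
Let $N$ be an affine normal toric variety with closed orbit $i \colon O \hookrightarrow N$. Then $i$ induces isomorphisms on tame cohomology with finite constant coefficients, and every constant sheaf of finite groupoids is $i$-invariant.
\end{Lemma}

\begin{proof}
By the homotopy in \ref{simple}, it suffices to prove both statements for $q \colon \mathbf A^1 \times N \to N$ in place of $i$. For cohomology we reduce to $\mathbf F_\ell$. The case $\ell = p$ is Proposition \ref{homotopy}. The case $\ell \neq p$ follows from \ref{facts}\ref{invertible} and homotopy invariance of \'etale cohomology.

For groupoids, we need $q^*$ to be an equivalence on tame torsors under a finite group. It is fully faithful because $q$ has a section and connected source. Let $E$ be a tame torsor on $\mathbf A^1 \times N$, and let $F$ be the function field of $N$. Every cover of $\mathbf A^1_{\bar F}$ that is tame at infinity is trivial. So $E$ is isomorphic to $q^*(E|_{\{0\} \times N})$ over $\mathbf A^1_F$, and hence everywhere by normality.
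\end{proof}

\begin{Lemma}\label{torus}
Let $O$ be a torus with origin $x$, and let $\widetilde O$ be the limit of its covers $[n]$. If $\sF$ is a lisse sheaf on $O$, then some $[n]^*\sF$ is constant, and $\Gamma(\widetilde O,\sF) \to \sF_x$ is an equivalence.
\end{Lemma}

\begin{proof}
We use \ref{facts}\ref{continuity} throughout. The scheme $\widetilde O$ is connected and has no nontrivial tame covers. Also $H_t^i(\widetilde O,\mathbf F_\ell) = 0$ for $i > 0$ and every prime $\ell$. For $\ell \neq p$, this holds because $[\ell]^*$ is zero on $H^i_\et(O,\mathbf F_\ell)$. For $\ell = p$, Proposition \ref{homotopy} gives $H_t^i(O,\Fp) = 0$. Applying Lemma \ref{devissage}\ref{Postnikov} to $\widetilde O \to \Spec k$ gives $\Gamma(\widetilde O,K) \simeq K$ for every $\pi$-finite space $K$.

The sheaf $\sF$ is classified by a section of the constant $\pi$-finite sheaf $B\!\Aut(\sF_x)$. This section becomes constant on $\widetilde O$, hence on some finite level. Both claims follow.
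\end{proof}

A constant sheaf of sets on a normal variety is the pushforward of its restriction to any dense open. This fails for groupoids, and the next lemma is the substitute.

\begin{Lemma}\label{Abhyankar}
Let $N$ be a normal toric variety with torus $j \colon O \hookrightarrow N$, and let $K$ be a finite groupoid. Then $K \to j_*K$ is a monomorphism of tame sheaves. For some $n$, the pullback map $j_*K \to [n]_*j_*K$ factors through $[n]_*K$.
\end{Lemma}

\begin{proof}
For $W$ \'etale over $N$, write $W^\circ = W \times_N O$ and $W_n = W \times_{N,[n]} N$. Since $W$ is normal, restriction to $W^\circ$ preserves connected components and is fully faithful on finite \'etale covers. This proves the first claim. It also reduces the second to the following: if $G$ is a finite group and $n$ is a multiple of the prime-to-$p$ part of $|G|$, then the pullback to $W_n^\circ$ of a tame $G$-torsor $E$ on $W^\circ$ extends to a tame torsor on $W_n$.

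Let $\bar w$ be a geometric point of $W$ above an orbit $O(\sigma)$. Consider the finite \'etale covers of $\Spec \mathcal O_{W,\bar w}^{\operatorname{sh}} \times_N O$ that are tame along the boundary divisors. By the log purity theorem of Kato and Mochizuki (\cite[Thm.\ 3.3]{Mochizuki}, \cite[4.7, Thm.\ 7.6]{Illusie}), the group classifying them maps isomorphically onto the direct summand $\ker(\pi_1^t(O) \to \pi_1^t(O(\sigma)))$ of $\pi_1^t(O)$. Any homomorphism from this group to $G$ kills all $n$-th powers. So the pullback of $E$ has trivial local monodromy at every point of $W_n$, and the normalisation of $W_n$ in it is a $G$-torsor.

We check that this torsor is tame at every point; it is so at the generic points. Each point of $W_n$ is reached from a generic point by specialisations $u \rightsquigarrow u'$ such that the local ring of $\overline{\{u\}}$ at $u'$ is a discrete valuation ring. Indeed, first follow a chain of orbit closures, which are normal, and then use regular parameters in the preimage of an orbit. So it suffices to show that a $G$-torsor $\Spec A'$ over a discrete valuation ring $A \supseteq k$ with tame generic fibre has tame special fibre.

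We may assume that $A'$ is a domain, with fraction field $L$. Let $\mathfrak q \subseteq A'$ be a maximal ideal. Its decomposition group is the Galois group of the residue extension. Suppose that an element $g$ of this group lies in $R_v$ for a valuation $v$ of $A'/\mathfrak q$. Let $v'$ be the composite of the $\mathfrak q$-adic valuation with $v$. Every $a \in L^\times$ is a unit of $A'_{\mathfrak q}$ times a power of a uniformiser of $A$, so $v'(g(a)/a - 1) > 0$. Thus $g$ lies in $R_{v'}$, which is trivial.
\end{proof}

We can now prove the analogue of \cite[Cor.\ 3.6(b)]{Toric} on global sections.

\begin{Prop}\label{contraction}
Let $U$ be simple, with closed orbit $i \colon O \hookrightarrow U$. For every tame sheaf of spaces $\sF$ that is lisse on each orbit, the map $\Gamma(U,\sF) \to \Gamma(O,\sF)$ is an equivalence.
\end{Prop}

\begin{proof}
For $y \in U(k)$, consider a finite map $f = \nu_y \circ [n] \colon N_y \to U$. The toric variety $N_y$ is affine. By \ref{orbits}, $f^{-1}(O)$ is a nonempty union of closed orbits, so it is the closed orbit of $N_y$. Let $K$ be a finite groupoid. Then $f_*K$ is constructible by Lemma \ref{finite} and \ref{orbits}, and it is $i$-invariant by Lemmas \ref{finite} and \ref{constant}. If $K$ is a finite abelian group, the same lemmas give $H_t^*(U,f_*K) \cong H_t^*(O,f_*K)$. Call a finite product of sheaves of the form $f_*K$ \emph{standard}.

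Let $\sF$ be constructible and $1$-truncated, and let $j \colon O_y \hookrightarrow N_y$ be the inclusion. By Lemma \ref{torus}, some $[m]^*(\sF|_{O_y})$ is constant, say with value $K$. Adjunction and Lemma \ref{Abhyankar} give maps
\[
\sF \to \nu_{y,*}[m]_*j_*K \to \nu_{y,*}[mn]_*K.
\]
On $O_y$, the composite is the unit $\sF \to [mn]_*[mn]^*\sF$. It acquires a retraction after pullback along the tame covering $[mn]$. Taking the product over all orbits, we get a map $\sF \to \sG$ to a standard sheaf that has a retraction on every stalk. It is therefore injective on automorphism groups, so its fibres are $0$-truncated. If $\sF$ is a sheaf of sets or of abelian groups, then so is $\sG$, and $\sF \to \sG$ is an injection of such sheaves.

We now raise the truncation level. Suppose that $\sF$ is $(-1)$-truncated, so that it is empty or final on each orbit. If it is empty on $O$, it has no sections on $O$ or on $U$. Otherwise it has a section on an \'etale neighbourhood of a point of $O$. The image of this neighbourhood meets every orbit, so $\sF$ is final. In both cases $\sF$ is $i$-invariant. Applying Lemma \ref{devissage}\ref{fibres} to the maps $\sF \to \sG$ gives the result for $0$-truncated sheaves, and then for $1$-truncated sheaves.

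Finally, by the injections above, every constructible abelian sheaf has a right resolution by standard abelian sheaves. So it has the same cohomology on $U$ and on $O$. Lemma \ref{devissage}\ref{Postnikov} completes the proof.
\end{proof}

\section{The stratified tame homotopy type}
We return to an arbitrary perfect field $k$. For $x \in X(\bar k)$, let $U \to \bar X$ be a neighbourhood of $O = O_x$ as in Lemma \ref{slice}. Using $x$ as the origin of $O$, put $\widetilde U_x = U \times_O \widetilde O = \lim_n U_n$. It has a base point above $x$.

\begin{Prop}\label{represent}
The scheme $\widetilde U_x$ is a cofiltered limit of affine \'etale $X$-schemes $V_j$ that represent constructible sheaves of sets. For every $\sF \in \Sh\cons(X_\tame,\sS)$, evaluation at the base point gives an equivalence $\colim_j \sF(V_j) \simeq \sF_x$.
\end{Prop}

\begin{proof}
The map $U \to \bar X$, the retraction $\pi$, and the torus $O$ descend to a finite extension $k_0$ of $k$. Let the $V_j$ be the resulting models of the $U_n$ over the finite extensions of $k_0$ in $\bar k$. The base change of $V_j \to X$ to $\bar X$ is a disjoint union of Galois conjugates of some $U_n \to \bar X$. By \ref{orbits}, it is a tame cover over each orbit. Now \ref{facts}\ref{continuity}, Proposition \ref{contraction} for the $U_n$, and Lemma \ref{torus} give
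\[
\colim_j \sF(V_j) \simeq \colim_n \Gamma(U_n,\sF) \simeq \Gamma(\widetilde O,\sF) \simeq \sF_x. \qedhere
\]
\end{proof}

The point of this result is that the $V_j$ are $0$-truncated. The next lemma, a form of conceptual completeness (compare \cite[\S A.9]{SAG}), converts this into an exodromy theorem.

\begin{Lemma}\label{formal}
Let $\mathscr A$ be a bounded $\infty$-pretopos. Let $\mathscr B$ be a full subcategory of an $\infty$-topos that consists of truncated objects and is closed under finite limits. Suppose that every object of $\mathscr A$ or $\mathscr B$ receives an effective epimorphism from a $0$-truncated object of the same category. Let $\rho \colon \mathscr A \to \mathscr B$ preserve finite limits and effective epimorphisms. If $\rho$ is an equivalence on $0$-truncated objects, then it is an equivalence.
\end{Lemma}

\begin{proof}
Let $\mathscr P$ be the common category of $0$-truncated objects. Image factorisations in $\mathscr A$ show that the two notions of effective epimorphism in $\mathscr P$ agree. They generate a topology on $\mathscr P$. The restricted Yoneda functors $y_{\mathscr A}$ and $y_{\mathscr B}$ to $\Sh(\mathscr P,\sS)$ preserve finite limits. They also preserve effective epimorphisms: given such a map $G \to F$ and a map $P \to F$ with $P \in \mathscr P$, cover $P \times_F G$ by an object of $\mathscr P$.

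Let $F$ be $n$-truncated with $n \geq 1$, and choose an effective epimorphism $P \to F$ with $P \in \mathscr P$. Then $F$ is the colimit of the \v Cech nerve, whose terms are $(n-1)$-truncated. Each of $\rho$, $y_{\mathscr A}$, and $y_{\mathscr B}$ preserves such presentations. Induction on $n$, starting from the Yoneda lemma, shows that $y_{\mathscr A}$ and $y_{\mathscr B}$ induce equivalences on $\Map(F,G)$ for all $G$. The same induction shows that $y_{\mathscr A} \to y_{\mathscr B}\rho$ is an equivalence. Hence $\rho$ is fully faithful.

For $F \in \mathscr B$, induction now lifts the \v Cech nerve of $P \to F$ to a groupoid object of $\mathscr A$. Its quotient is sent to $F$ by $\rho$.
\end{proof}

\begin{Par}\label{Galois}
For $x \in X(\bar k)$, let $F_x$ be the stalk functor on $\Sh\cons^t(X_\et)$. By definition, $\Pi = \Pi_1^t(X,S)$ is the category of the functors $F_{x_s}$ and their natural transformations, with the topology of pointwise convergence. It is the limit of its finite continuous quotients $Q$ with object set $S$, and we view it as this pro-object. By \cite[Thm.\ 2.21]{Galois}, taking stalks gives an equivalence
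\[
\Sh\cons^t(X_\et) \simeq \Fun\cts(\Pi,\Fin) = \colim_Q \Fun(Q,\Fin).
\]
\end{Par}

The following is Theorem \ref{main}.

\begin{Thm}\label{final}
Let a torus act on a variety $X$ with finitely many geometric orbits.
\begin{enumerate}
\item\label{Hom} For $x \in X_s(\bar k)$ and $y \in X(\bar k)$, there is a canonical homeomorphism
\[
\coprod_{\sigma \in \Delta(y),\ y_\sigma \in X_s} \pi_1^t(X_s;x,y_\sigma) \cong \Hom(F_x,F_y),
\]
under which composition is given by \eqref{composition}.
\item\label{infty} The equivalence of \ref{Galois} extends canonically to
\[
\Fun\cts\big(\Pi_1^t(X,S),\sS_\pi\big) \simeq \Sh\cons(X_\tame,\sS),
\]
and $\Pi_\infty^t(X,S) \simeq \Pi_1^t(X,S)$.
\end{enumerate}
\end{Thm}

\begin{proof}
\ref{Hom} Let $\sF$ be a constructible sheaf of sets, viewed on the tame site by Lemma \ref{sets}, and let $\sigma \in \Delta(y)$. By Proposition \ref{contraction}, an element of $\sF_{y_\sigma}$ extends uniquely to a section over $N_\sigma^y$. Evaluating this section at $y$ defines a natural transformation $c_\sigma \colon F_{y_\sigma} \to F_y$. We send $(\sigma,\gamma)$ to $c_\sigma \circ \gamma$. This map of profinite sets is continuous, so it is a homeomorphism once it is bijective.

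By Proposition \ref{represent} and the Yoneda lemma, $\Hom(F_x,F_y)$ is the set of lifts of $y \colon \Spec \bar k \to X$ to $\widetilde U_x$. Similarly, $\pi_1^t(X_s;x,y_\sigma)$ is the set of lifts of $y_\sigma$ to the universal tame cover $\widetilde O$ of $X_s$. Both schemes lie over $\Spec \bar k$, so each lift determines an element of $\Gal(\bar k/k)$, and $c_\sigma$ respects this element. Replacing $\widetilde U_x$ by its Galois conjugates, we need only treat the lifts that are morphisms over $\bar k$.

By Lemma \ref{slice}, the lifts of $y$ to $U$ correspond to the cones $\sigma$ with $y_\sigma \in O$. The lift attached to $\sigma$ extends to an equivariant map $N_\sigma \to U$. By \ref{simple}, its composite with $\pi$ is constant on $N_\sigma^y$, with value $y_\sigma$. A lift of $y$ to $U \times_O \widetilde O$ is therefore a pair consisting of such a cone $\sigma$ and a lift $\tilde y \in \widetilde O$ of $y_\sigma$. It extends to a map $N_\sigma^y \to \widetilde U_x$ sending the fixed point to $\tilde y$, so it equals $c_\sigma(\tilde y)$. This proves bijectivity.

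The law \eqref{composition} follows from the relations
\[
c_\sigma \circ c_\tau = c_{\sigma * \tau}, \qquad \gamma \circ c_\tau = c_{\gamma\tau} \circ \gamma_\tau.
\]
For the first, let $a$ be a section of $\sF$ on $N_{\sigma * \tau}^y$, with value $a_0$ at the fixed point. The variety $Z = N_{\sigma * \tau}^y \cap V(\sigma)$ is simple with the same fixed point, and it maps to $N_\tau^{y_\sigma}$. By Proposition \ref{contraction}, $a|_Z$ is the pullback of the section on $N_\tau^{y_\sigma}$ extending $a_0$. So the value of $a$ at the fixed point of $N_\sigma^y \subseteq N_{\sigma * \tau}^y$ is $c_\tau(a_0)$. Its value at $y$ is then $c_\sigma c_\tau(a_0)$, as required.

For the second, we must show that the $c_\tau$ are the stalks of a morphism between the two pullbacks of $\sF$ to the cover $\Delta_t$ of \ref{paths}. They are Galois equivariant by construction, so we may work over $\bar k$. Choose a cover $[n] \colon O' \to O(\tau)$ on which $\sF$ is constant. By Proposition \ref{contraction}, each section on $O'$ extends to $N_\tau \times_{O(\tau)} O'$. These extensions define a morphism with stalks $c_\tau$ on the cover $O_y \times_{O(\tau)} O'$ of $O_y$. It descends to $O_y$, since the descent condition can be checked on stalks.

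\ref{infty} Let $Q$ be a finite quotient of $\Pi$. By \ref{Galois} and Lemma \ref{sets}, there is a functor from $\Fun(Q,\Fin)$ to tame sheaves of sets preserving finite limits and finite colimits. Its extension to $\operatorname{Ind}(\Fun(Q,\Fin)) = \Fun(Q,\Set)$ is the inverse image of a morphism of topoi. Passing to hypercomplete $\infty$-topoi gives left exact colimit preserving functors
\[
\rho_Q \colon \Fun(Q,\sS) \to \Sh(X_\tame,\sS),
\]
natural in $Q$.

Choose a connected pointed tame cover of $X_s$ on which the images of the finitely many corepresentable functors are constant. On this cover, $\rho_Q(G)$ is the constant sheaf $G(s)$, since both preserve colimits in $G$ and they agree on corepresentables. We thus obtain a functor
\[
\rho \colon \colim_Q \Fun(Q,\sS_\pi) \to \Sh\cons(X_\tame,\sS).
\]
It preserves finite limits and effective epimorphisms, and it is an equivalence on $0$-truncated objects. Its source is a filtered colimit of bounded $\infty$-pretopoi, hence is one itself \cite[\S A.8.3]{SAG}. Every object of the source is covered by a finite coproduct of corepresentable functors, and these are $0$-truncated.

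Let $\sF$ be an object of the target. By Proposition \ref{represent}, each element of each finite set $\pi_0(\sF_{x_s})$ is hit by a map $V_j \to \sF$ from a constructible sheaf of sets. The coproduct of these finitely many maps surjects onto the sheaf $\pi_0\sF$ at every $x_s$. It does so everywhere, because the strata are connected. Hence $\rho$ is an equivalence by Lemma \ref{formal}.

By \ref{Hom}, all endomorphisms in $\Pi$ are invertible, and $\Hom(s,t)$ is empty unless $s \leq t$. So $\Pi$ is a profinite $S$-stratified space, and the last claim follows from \ref{definition}.
\end{proof}

\begin{Cor}\label{derived}
Let $\Lambda$ be a finite ring, and let $\mathscr A$ be the category of continuous functors from $\Pi_1^t(X,S)$ to finite $\Lambda$-modules. Then $D^b(\mathscr A)$ is equivalent to the full subcategory of $D^b(X_\tame,\Lambda)$ of complexes with constructible cohomology. If $|\Lambda|$ is prime to $p$, it is also equivalent to the full subcategory of $D^b(X_\et,\Lambda)$ of complexes whose cohomology sheaves lie in $\Sh\cons^t(X_\et)$.
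\end{Cor}

\begin{proof}
In either topology, $\mathscr A$ is the full abelian subcategory of sheaves in question. By the usual criterion \cite[Prop.\ 3.1.16]{BBD}, it suffices to kill any class $\xi \in \Ext^i(\mathscr M,\mathscr N)$ with $i > 0$ and $\mathscr M,\mathscr N \in \mathscr A$ by a surjection onto $\mathscr M$ in $\mathscr A$. (For $i = 1$, this also shows that $\mathscr A$ is closed under extensions.)

Proposition \ref{represent}, applied to $\mathscr M$ and $K(\mathscr N,i)$, gives $\colim \mathscr M(V_j) = \mathscr M_x$ and $\colim H_t^i(V_j,\mathscr N) = 0$. If $|\Lambda|$ is prime to $p$, the same holds for \'etale cohomology by \ref{facts}\ref{invertible}. So each element of each $\mathscr M_{x_s}$ is hit by a map $\Lambda[V_j] \to \mathscr M$ that kills $\xi$. Take the sum of these maps.
\end{proof}

\begin{Par}\label{examples}
Let $X$ be a split toric variety covered by invariant affine opens, not necessarily normal. In Lemma \ref{slice} we may take for $U$ the base change of $X_{\geq s} = \bigcup_{t \geq s} X_t$. So exactly one cone contributes to $\Hom(s,t)$ when $s \leq t$. Taking the distinguished points of the orbits as base points gives $\Hom(s,t) = \pi_1^t(X_s)$, with composition induced by the retractions $X_t \to X_s$. This is the answer of \cite[Thm.\ 1]{Toric}, now without normality.

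Beyond this case, several cones can contribute. For the nodal cubic over $\bar k$ with its $\mathbf G_m$-action, the node has trivial automorphism group, but it has two morphisms to the open stratum, one for each branch. For the conic $x^2 + y^2 = z^2$ over $\mathbf R$ with its rotation action, the closed stratum is $\Spec \mathbf C$. It again has two morphisms to the open stratum, and now complex conjugation exchanges them.
\end{Par}

\begin{Par}\label{sharp}
We end with the two remaining hypotheses, over $k = \bar k$. The formula requires tameness. For $X = \mathbf A^1$, it gives a single morphism from the origin to the open orbit. If $p > 0$, the full \'etale fundamental category has infinitely many, because $\pi_1^{\et}(\mathbf G_m)$ acts transitively on the fibres of connected covers of $\mathbf A^1$ of arbitrarily large degree.

The equivalence $\Pi_\infty^t \simeq \Pi_1^t$ requires a torus. Let $G$ be any other smooth connected affine group. If $G$ is not solvable, let it act on its flag variety, which is simply connected. If $G$ is solvable, it has a homomorphism to $\mathbf G_a \rtimes \mathbf G_m$ whose image contains $\mathbf G_a$, so it acts on $\mathbf P^1$ with orbits $\{\infty\}$ and $\mathbf A^1$. The tame fundamental category is a point in the first case, and the poset $\{0 < 1\}$ in the second. Neither has higher cohomology with constant coefficients, whereas both varieties have $H_t^2(-,\mathbf F_\ell) \neq 0$ for $\ell \neq p$.
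\end{Par}

{\footnotesize
\begin{thebibliography}{vDdB24b}
\setlength{\itemsep}{0pt}
\bibitem[AHR19]{AHR2} J.~Alper, J.~Hall, and D.~Rydh, \emph{The \'etale local structure of algebraic stacks}. arXiv:1912.06162.
\bibitem[AHR20]{AHR} J.~Alper, J.~Hall, and D.~Rydh, \emph{A Luna \'etale slice theorem for algebraic stacks}. Ann.\ of Math.\ 191 (2020).
\bibitem[BBD82]{BBD} A.~Beilinson, J.~Bernstein, and P.~Deligne, \emph{Faisceaux pervers}. Ast\'erisque 100 (1982).
\bibitem[BGH18]{BGH} C.~Barwick, S.~Glasman, and P.~Haine, \emph{Exodromy}. arXiv:1807.03281.
\bibitem[BL06]{BL} T.~Braden and V.~Lunts, \emph{Equivariant-constructible Koszul duality for dual toric varieties}. Adv.\ Math.\ 201 (2006).
\bibitem[CLS11]{CLS} D.~Cox, J.~Little, and H.~Schenck, \emph{Toric varieties}. Amer.\ Math.\ Soc., 2011.
\bibitem[vDdB24a]{Toric} R.~van Dobben de Bruyn, \emph{Constructible sheaves on toric varieties}. arXiv:2410.06280.
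\bibitem[vDdB24b]{Galois} R.~van Dobben de Bruyn, \emph{Grothendieck Galois theory and \'etale exodromy}. arXiv:2410.06278.
\bibitem[vDdB26]{Condensed} R.~van Dobben de Bruyn, \emph{A condensed proof of the pro-\'etale and \'etale exodromy theorems}. arXiv:2605.22499.
\bibitem[Gab94]{Gabber} O.~Gabber, \emph{Affine analog of the proper base change theorem}. Israel J.\ Math.\ 87 (1994).
\bibitem[HH92]{HH} M.~Hochster and C.~Huneke, \emph{Infinite integral extensions and big Cohen--Macaulay algebras}. Ann.\ of Math.\ 135 (1992).
\bibitem[HL07]{HL} C.~Huneke and G.~Lyubeznik, \emph{Absolute integral closure in positive characteristic}. Adv.\ Math.\ 210 (2007).
\bibitem[HS21]{HS} K.~H\"ubner and A.~Schmidt, \emph{The tame site of a scheme}. Invent.\ Math.\ 223 (2021).
\bibitem[H\"ub21]{Hubner} K.~H\"ubner, \emph{The adic tame site}. Doc.\ Math.\ 26 (2021).
\bibitem[Ill02]{Illusie} L.~Illusie, \emph{An overview of the work of K.~Fujiwara, K.~Kato, and C.~Nakayama on logarithmic \'etale cohomology}. Ast\'erisque 279 (2002).
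\bibitem[LS26]{LS} V.~Lunts and O.~Schn\"urer, \emph{Categories of constructible sheaves}. arXiv:2601.05477.
\bibitem[Lur09]{HTT} J.~Lurie, \emph{Higher topos theory}. Princeton Univ.\ Press, 2009.
\bibitem[Lur18]{SAG} J.~Lurie, \emph{Spectral algebraic geometry}. Book draft, 2018.
\bibitem[Moc99]{Mochizuki} S.~Mochizuki, \emph{Extending families of curves over log regular schemes}. J.\ Reine Angew.\ Math.\ 511 (1999).
\bibitem[MRS26]{MRS} A.~Merici, K.~R\"ulling, and S.~Saito, \emph{A construction of tame sheaves and tame de Rham--Witt cohomology}. arXiv:2605.20858.
\bibitem[RG71]{RG} M.~Raynaud and L.~Gruson, \emph{Crit\`eres de platitude et de projectivit\'e}. Invent.\ Math.\ 13 (1971).
\bibitem[Sch21]{Schmidt} A.~Schmidt, \emph{Homotopy invariance of tame homotopy groups of regular schemes}. arXiv:2111.06954.
\bibitem[SGA4]{SGA4} M.~Artin, A.~Grothendieck, and J.-L.~Verdier, \emph{Th\'eorie des topos et cohomologie \'etale des sch\'emas}, tome 3. Lecture Notes in Math.\ 305, Springer, 1973.
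\end{thebibliography}}

\end{document}
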